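# Universality of Sparse Superposition Codes and Generalized Linear Estimation over Marchenko–Pastur Ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Bayes-optimal performance of sparse superposition codes, and of generalized linear estimation, is usually derived for matrices with independent entries. We show that independent rows with concentrating quadratic forms suffice. For an arbitrary signal distribution and any regular memoryless channel, the mutual information is then asymptotically that of a Gaussian matrix, provided a single codeword symbol is asymptotically Gaussian. This proviso is automatic for centred product signals. It is not needed on the Gaussian channel, where the concentration condition is necessary as well as sufficient for i.i.d. isotropic rows. The equivalence also holds for independent columns and product signals. As a consequence, the potential threshold is the exact Bayes-optimal threshold of codes built from dual BCH sequences or masked Hadamard transforms, at every section size.

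## I. Introduction

Sparse superposition (SS) codes were introduced for the additive white Gaussian noise (AWGN) channel in [2]. Barbier, Dia and Macris [1] treated general memoryless channels. They attached a potential to the code ensemble and showed that, with spatial coupling, state evolution succeeds up to the rate at which the global minimum of this potential jumps. State evolution has since been shown to track the decoder [3], [4].

This theory concerns Gaussian matrices, whereas implementations use Hadamard-based operators [5], and [1] lists such operators among its open challenges. The underlying question concerns all estimation problems with random linear mixing: *which matrices share the fundamental limits of the Gaussian one?*

The replica formula for the mutual information is proved for Gaussian matrices [6], [7]. It extends to independent entries [8] by the Lindeberg method [9]. For dependent entries within a row, the equivalence theorems of [10]–[12] rest on a central limit theorem that holds uniformly over a large set of directions. For structured rows such a theorem may be false, or hard to check. Rotationally invariant matrices, which obey a different formula, are studied in [13], [14].

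We show that in Bayes-optimal inference one can instead use the condition that underlies the Marchenko–Pastur law [15], [16], namely concentration of quadratic forms. Under this condition:

*i)* matrices with independent rows are equivalent to Gaussian ones, for arbitrary signal distributions (Theorem 4.1);

*ii)* matrices with independent columns are equivalent to Gaussian ones, for product signals (Theorem 4.2);

*iii)* the potential of [1] gives the exact mutual information of the corresponding SS codes (Theorem 5.1).

Theorem 4.3 shows that the condition cannot be weakened. These results concern optimal inference, and we do not analyse a particular decoder.

The main step obtains Gaussianity from second moments alone. Give the receiver a weak isotropic Gaussian observation of the signal. The posterior variance along a new row is a quadratic form, so it barely depends on the component of that observation along the row. A law whose variance is unchanged by Gaussian tilting must be Gaussian.

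The weak observation is the usual perturbation behind stochastic localization [17], and the link between posterior variance and tilting is classical [18]. Section V follows the Hamilton–Jacobi approach of [19], [20].

## II. Code ensembles

Logarithms are natural. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_F$ for the Frobenius norm. The constants $C,c>0$ do not depend on the size. Matrices are $M\times N$, with $M/N\to\alpha\in(0,\infty)$. All distributions except the channel may depend on $N$.

**Definition 2.1 (Quadratic concentration).** A family of random vectors $a\in\mathbb R^n$, with $K=\mathbb E\,aa^T$, is *quadratically concentrated* (QC) if, uniformly over the family, $\|K\|\le C$, $\operatorname{tr}K\ge cn$ and
$$\delta_n:=\sup_{Q=Q^T,\ \|Q\|\le1}\frac1n\,\mathbb E\big|a^TQa-\operatorname{tr}KQ\big|\to0. \tag{1}$$

Gaussian vectors satisfy (1) with $\delta_n=O(n^{-1/2})$.

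**Definition 2.2 (Regular channel).** Let $W$ be a channel from $\mathbb R$ to a standard Borel alphabet, and let $\mathcal I(\pi)$ be its mutual information under the input law $\pi$. We call $W$ *regular* if:

- $z\mapsto W(E|z)$ is continuous for every event $E$;
- $\mathcal I$ is finite and weakly continuous on $\{\pi:\int z^2d\pi\le C\}$ for every $C$.

Continuous finite-output channels are regular, and so is the AWGN channel [21]. The discontinuous input maps used in [1] for discrete channels are handled by Lemma 3.2.

In both ensembles below the outputs $y_\mu\sim W(\cdot|z_\mu)$ are independent given $z\in\mathbb R^M$. The receiver knows the matrix $A$ and side information $T$, and $A$ is independent of the signal and of $T$.

***The row ensemble.*** The signal $X\in\mathbb R^N$ and the side information are arbitrary, with $\mathbb E|X|^4\le C$. The rows $a_\mu$ are independent and QC, with second moments $K_\mu$, and $z_\mu=a_\mu\cdot X$. We say that the *symbols are Gaussian* if, for every $t$,
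$$\max_\mu\ \mathbb E\Big|\mathbb E[e^{itz_\mu}|X]-e^{-t^2X^TK_\mu X/2}\Big|\to0. \tag{2}$$
This condition involves only the direction of the true signal.

***The column ensemble.*** The signal $X=[x_1:x_L]$ consists of sections $x_l\in\mathbb R^B$ with $|x_l|\le C$, where $B$ is fixed and $N=LB$. The side information is $T=[T_1:T_L]$, and the pairs $(x_l,T_l)$ are independent. The columns are independent, centred and QC in $\mathbb R^M$, with squared norms at most $CM$. We set $z=AX/\sqrt M$.

***The Gaussian twin*** of either ensemble replaces each row, respectively column, by an $\mathcal N(0,K)$ vector with the same $K$. We write $I_A=I(X;y|A,T)$, and $I_G$ for the same quantity in the twin.

The covariances may vary from one row or column to the next. Spatial coupling with fixed coupling parameters is therefore included, with the seed as side information.

## III. Posterior covariance and Gaussian cavities

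### A. Preliminaries

**Lemma 3.1.** Let $a\in\mathbb R^n$ be QC.

(a) If $Q$ is symmetric, independent of $a$, and $\mathbb E\|Q\|_F^2\le Cn$, then $\mathbb E|a^TQa-\operatorname{tr}KQ|=o(n)$.

(b) $\max_i|a_i|/\sqrt n\to0$ in probability.

(c) If $x$ has independent centred sections of fixed size with bounded fourth moments, then $X=x/\sqrt n$ satisfies (2).

(d) If $a'$ is QC and independent of $a$, and $|a|^2,|a'|^2\le Cn$, then $\mathbb P(|a\cdot a'|\ge\varepsilon n)=o(1/n)$ for every $\varepsilon>0$.

*Proof.* (a) Split the spectrum of $Q$ at modulus $\kappa$. The large part has nuclear norm at most $\|Q\|_F^2/\kappa$. The expectation is thus at most $n\kappa\delta_n+Cn/\kappa$, and $\kappa$ is arbitrary.

(b) Independent uniform signs $\epsilon_j$ satisfy $\mathbb E|\sum_j\epsilon_jr_j|\ge\max_j|r_j|$. Apply (1) to $Q=\operatorname{diag}(\epsilon_i)$.

(c) Let $a'$ be an independent copy of $a$, let $R=\operatorname{Cov}(x)$, and put $r=\operatorname{tr}(KR)/n$. Then $a^TRa/n-r\to0$ and $a^TRa'/n\to0$ in probability. Given $(a,a')$, part (b) allows us to apply Lyapunov's central limit theorem to $(a\cdot X,a'\cdot X)$.

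Hence $\phi(X)=\mathbb E[e^{ita\cdot X}|X]$ satisfies $\mathbb E\phi=e^{-t^2r/2}+o(1)$ and $\mathbb E|\phi|^2=e^{-t^2r}+o(1)$. Finally, $X^TKX$ has mean $r$ and variance $O(1/n)$.

(d) Take independent copies $a'_1,\dots,a'_n$ of $a'$ and put $Q=\sum_j\epsilon_ja_j'a_j'^T/n$. Then $\mathbb E\|Q\|_F^2\le Cn$. Part (a) and the sign inequality give $\max_j|a\cdot a_j'|/n\to0$ in probability.

Let $p(a)=\mathbb P(|a\cdot a'|\ge\varepsilon n\,|\,a)$. We have just shown that $\mathbb E[1-(1-p)^n]\to0$. Chebyshev's inequality gives $p\le C/(\varepsilon^2n)$, so $1-(1-p)^n\ge c_\varepsilon np$. Thus $n\,\mathbb Ep\to0$. ∎

Call a channel *smooth* if it has a finite output and the form $y\sim W_0(\cdot|z+\sigma_0w)$, where $w\sim\mathcal N(0,1)$, $\sigma_0>0$ and $W_0\ge c_0>0$.

**Lemma 3.2.** Let $W$ be regular and $\varepsilon>0$. There is a smooth channel whose substitution for $W$ changes $I(X;y|A,T)$ by at most $\varepsilon M$, in every model with $\mathbb Ez_\mu^2\le C$.

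For large $N$ the same holds for a finite-output $W$ that is continuous outside a Lebesgue-null set, provided $z_\mu$, with $\mu$ uniform, converges in law to $\mathcal N(0,1)$.

*Proof.* Take refining finite quantizers $q$ that generate the output σ-field. As a function of the input law, $I(z;q(y))$ is continuous and increases to $\mathcal I$. By Dini's theorem the convergence is uniform on the compact set $\{\int z^2d\pi\le C\}$. Quantizing loses at most $\sum_\mu I(z_\mu;y_\mu|q(y_\mu))$, so we may assume a finite output.

Now mix $W$ with a small multiple of the uniform law and take $\sigma_0$ small. The old and new outputs can be coupled to differ with small average probability. This follows from continuity and tightness in the first case, and from weak convergence in the second. Fano's inequality concludes. ∎

### B. The cavity lemma

Let $X\in\mathbb R^n$ satisfy $\mathbb E|X|^4\le C$, and let $\mathcal D$ be arbitrary data. With independent standard Gaussian noise $\xi$, put
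$$Y_\gamma=\sqrt{\gamma n}\,X+\xi,\qquad \Sigma=\operatorname{Cov}(X|\mathcal D,Y_\gamma).$$
The identity $\frac d{d\gamma}\mathbb E\operatorname{tr}\Sigma=-n\,\mathbb E\|\Sigma\|_F^2$ [22] gives
$$\int_0^\infty n\,\mathbb E\|\Sigma\|_F^2\,d\gamma\le\mathbb E|X|^2. \tag{3}$$
Fix $C_0$ and call $\gamma$ *good* if $n\,\mathbb E\|\Sigma\|_F^2\le C_0$. By (3), the other values have measure at most $C/C_0$.

**Definition 3.3 (Cavity law).** Fix $d$. Let $\mathbf a=[a_1:a_d]$ have independent QC columns, with second moments $K_i$, independent of $(X,\mathcal D,\xi)$. Let $P$ project onto their span, and set
$$Z=\mathbf a^TX,\qquad S=\mathbf a^T\mathbf a/n,\qquad U=\mathbf a^TY_\gamma/\sqrt n,\qquad v_i=\operatorname{tr}K_i\Sigma.$$
The *cavity law* $\pi$ is the law of $Z$ given $(\mathcal D,\mathbf a,(I-P)Y_\gamma)$.

Given these data and $Z$, we have $U\sim\mathcal N(\sqrt\gamma Z,S)$. When $S$ is invertible, the law of $Z$ given $(\mathcal D,\mathbf a,Y_\gamma)$ is therefore
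$$\pi_U(dz)\propto\pi(dz)\exp\big(-\tfrac12(U-\sqrt\gamma z)^TS^{-1}(U-\sqrt\gamma z)\big). \tag{4}$$

**Lemma 3.4.** Consider a sequence along which $\gamma$ is good and tends to a limit in $(0,\infty)$, $\operatorname{tr}K_i/n\to k_i$, and $(Z,v)$ converges in law. Then $(\pi,U,v)$ converges in law. In the limit $\pi_U$ is Gaussian with covariance $\operatorname{diag}(v)$. The limit law depends only on the limits of $\gamma$, $k$ and the law of $(Z,v)$.

*Proof. Step 1: the posterior covariance is $\operatorname{diag}(v)$.* We have $\operatorname{Cov}(\pi_U)=\mathbf a^T\Sigma\mathbf a$. Lemma 3.1(a) with $Q=n\Sigma$ gives $\mathbb E|a_i^T\Sigma a_i-v_i|\to0$. For $i\ne j$,
$$\mathbb E(a_i^T\Sigma a_j)^2\le C\,\mathbb E\|\Sigma\|_F^2\to0.$$
In the same way $S\to\operatorname{diag}(k)$ in probability.

*Step 2: $v$ does not depend on $U$.* Regard $v_i$ as a function of $Y_\gamma$. Let $m$ be the posterior mean and $q=(X-m)^TK_i(X-m)$. Differentiating the posterior gives
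$$\nabla v_i=\sqrt{\gamma n}\ \mathbb E[(X-m)\,q\,|\,\mathcal D,Y_\gamma].$$
By Cauchy–Schwarz,
$$\mathbb E|\nabla v_i|\le\sqrt{\gamma n}\,(\mathbb E\|\Sigma\|)^{1/2}(\mathbb Eq^2)^{1/2}\le C'n^{1/4}.$$

Resample $P\xi$, keeping everything else fixed, and let $U',v'$ be the new values. The event $\mathcal E=\{S\succeq (c/2)I\}$ has probability tending to one. On it $P\preceq 2\mathbf a\mathbf a^T/(cn)$, so $\mathbb E[P1_{\mathcal E}]\preceq CI/n$.

Use the Gaussian Poincaré inequality $\mathbb E|f(\xi)-f(\xi')|\le2\,\mathbb E|\nabla f|$ on the range of $P$. Since $\nabla v_i$ is independent of $\mathbf a$,
$$\mathbb E[|v_i-v_i'|1_{\mathcal E}]\le2\,\mathbb E[|P\nabla v_i|1_{\mathcal E}]\le Cn^{-1/2}\,\mathbb E|\nabla v_i|\to0.$$
Step 1 applies to both $U$ and $U'$. Hence $\operatorname{Cov}(\pi_U)-\operatorname{Cov}(\pi_{U'})\to0$ in probability.

*Step 3: constant variance forces Gaussianity.* Since $\mathbb E|Z|^2\le C$, the sequence $(\pi,Z,U,U',v)$ is tight, with the weak topology on $\pi$. Take any limit point. Given $\pi$, we still have $Z\sim\pi$, and $U,U'$ are conditionally independent $\mathcal N(\sqrt\gamma Z,\operatorname{diag}k)$ variables.

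Because of the Gaussian factor in (4), $\int f\,d\pi_U$ is continuous in $(\pi,U,S,\gamma)$ for every continuous $f$ of at most exponential growth. In the limit, therefore,
$$\operatorname{Cov}(\pi_U)=\operatorname{Cov}(\pi_{U'})=\operatorname{diag}(v)\quad\text{a.s.}$$
Given $\pi$, the pair $(U,U')$ has a positive density. So $u\mapsto\operatorname{Cov}(\pi_u)$ is constant. This covariance is the Hessian of
$$b\mapsto\log\int\exp\Big(b\cdot z-\sum_i\frac{\gamma z_i^2}{2k_i}\Big)\pi(dz),$$
which is thus quadratic.

It follows that $\pi_U$ is Gaussian, possibly degenerate. Undoing the tilt, $\pi=\mathcal N(\omega,\Delta(v))$ for a random mean $\omega$, where $\Delta(v)$ is diagonal with entries $v_i/(1-\gamma v_i/k_i)$.

Finally,
$$\mathbb E[e^{it\cdot Z}|v]=e^{-t^T\Delta(v)t/2}\,\mathbb E[e^{it\cdot\omega}|v].$$
The law of $(Z,v)$ thus determines that of $(\omega,v)$, and with it the whole limit point. ∎

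## IV. Proof of universality

**Theorem 4.1 (Independent rows).** In the row ensemble, $I_A-I_G=o(N)$ in each of the following cases:

(a) $W$ is the AWGN channel;

(b) $W$ is regular and the symbols are Gaussian.

*Proof.* In case (b), Lemma 3.2 lets us assume that $W$ is smooth. Give the receiver $Y_\gamma$, with $n=N$ and $\gamma\in[\eta,2\eta]$. This changes the information by at most $I(X;Y_\gamma)\le C\eta N$.

Replace the rows by their twins one at a time. At step $\mu$, let $\mathcal D$ consist of $T$, the other rows and their outputs. By the chain rule, row $\mu$ contributes $\mathbb E\,\mathcal I(\pi_U)$, with $d=1$. This contribution is bounded. The variable $v$ is the same for the row and for its twin.

We claim that the two contributions differ by $o(1)$, uniformly in $\mu$ and in good $\gamma$. Otherwise choose offending values, and pass to a subsequence along which Lemma 3.4 applies to both the row and its twin.

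In case (b), the row is independent of $(X,v)$. For bounded $\varphi$, (2) then gives
$$\mathbb E[\varphi(v)e^{itZ}]=\mathbb E[\varphi(v)e^{-t^2X^TK_\mu X/2}]+o(1),$$
and the same holds for the twin. The limits in Lemma 3.4 therefore agree. Since $\mathcal I$ is bounded and continuous, so do the limiting contributions.

In case (a), $\pi_U$ converges together with its second moment. The variables $\mathcal I(\pi_U)\le\frac12\log(1+\mathrm{snr}\,a^T\Sigma a)$ are uniformly integrable. Both contributions thus tend to $\frac12\mathbb E\log(1+\mathrm{snr}\,v)$. This proves the claim.

Average over $\gamma\in[\eta,2\eta]$, use (3), and sum over $\mu$. We obtain
$$\limsup\frac{|I_A-I_G|}N\le C\eta+\frac C{C_0\eta}.$$
Let $C_0\to\infty$ and then $\eta\to0$. ∎

**Theorem 4.2 (Independent columns).** In the column ensemble, $I_A-I_G=o(N)$ for every regular channel.

*Proof.* Assume that $W$ is smooth, so that $y_\mu\sim W_0(\cdot|z_\mu+\sigma_0w_\mu)$. We show that $H(y|A)$ changes by $o(N)$ on passing to the twin, uniformly over the laws of the sections. The theorem follows by conditioning on $T$ and on $X$, since $I_A=H(y|A,T)-H(y|A,X)$.

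Here Lemma 3.4 is applied to the noise. Take $n=M$, let $w/\sqrt M$ play the role of the signal, and reveal $Y_\gamma=\sqrt\gamma\,w+\xi$ with $\gamma\in[\eta,2\eta]$. This changes the entropy by at most $\eta M$. Write
$$w=\frac{\sqrt\gamma}{1+\gamma}Y_\gamma+\frac{w'}{\sqrt{1+\gamma}},$$
where $w'$ is standard Gaussian and independent of $Y_\gamma$.

Replace the sections' columns by their twins one section at a time. Let $\mathbf a$ be the $B$ columns of section $l$. Let $\mathbb P_0$ be the model in which this section sends nothing, and let $\mathcal D$ consist of $y$ and the other columns.

Restoring the section amounts to shifting $w'$ by $h=b\,\mathbf ax_l/\sqrt M$, where $b=\sqrt{1+\gamma}/\sigma_0$. The likelihood ratio of the observed data is then
$$\ell=\mathbb E_0\big[e^{h\cdot w'-|h|^2/2}\,\big|\,\mathcal D,Y_\gamma,\mathbf a\big].$$
With $F=-\log\mathbb P_0(y\,|\,\text{other columns},Y_\gamma)$, this gives
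$$H(y|A,Y_\gamma)=\mathbb E_0[F\ell]-\mathbb E_0[\ell\log\ell]. \tag{5}$$

*The first term.* We have $\mathbb E_0[F\ell]=\mathbb E_0[F\Lambda_h]$, where $\Lambda_h(w')=\mathbb E_h\,e^{h\cdot w'-|h|^2/2}$. Let $g$ be the shift for the twin.

Condition on $Y_\gamma$ and on the other columns and sections. The $y_\mu$ are then independent, and changing one of them changes $F$ by at most $\log(1/c_0)$. So the conditional variance of $F$ is $O(M)$, while $\Lambda_h-\Lambda_g$ has conditional mean zero. The first term thus changes by at most $C\sqrt M\,\|\Lambda_h-\Lambda_g\|_2$.

With primes denoting independent copies of the shifts,
$$\|\Lambda_h-\Lambda_g\|_2^2=\mathbb E\big[e^{h\cdot h'}-2e^{h\cdot g'}+e^{g\cdot g'}\big].$$
The first two moments of $h$ and $g$ agree, so the Taylor terms of order at most two cancel. Each remainder is bounded by $\mathbb E|r|^3e^{|r|}$, where $r$ is the inner product in question.

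When $r$ involves a Gaussian shift, this bound is $O(M^{-3/2})$. For $r=h\cdot h'$ we have $|r|\le C$ and $\mathbb Er^2\le C/M$. Lemma 3.1(d) gives $\mathbb P(|r|\ge\varepsilon)=o(1/M)$ for every $\varepsilon$, so the bound is $o(1/M)$. Hence the first term of (5) changes by $o(1)$.

*The second term.* In the notation of Definition 3.3, with $d=B$,
$$h\cdot w'=b\sqrt{1+\gamma}\ x_l\cdot\Big(Z-\frac{\sqrt\gamma}{1+\gamma}U\Big),\qquad|h|^2=b^2x_l^TSx_l.$$
So $\ell$ is a continuous function of $(\pi,U,S,\gamma)$ and of the law of $x_l$, which ranges over a compact set. Moreover $\mathbb E_0\ell^2\le\mathbb Ee^{|h|^2}\le C$ for large $M$, so $\ell\log\ell$ is uniformly integrable.

Apply Lemma 3.1(c) to $w/\sqrt M$ and each of the independent columns. It shows that $(Z,v)$ has the same limits for the columns and for their twins. By Lemma 3.4, the second term of (5) changes by $o(1)$, uniformly in good $\gamma$. It is bounded for every $\gamma\in[\eta,2\eta]$.

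We conclude by averaging over $\gamma$, as in Theorem 4.1. ∎

**Theorem 4.3 (Necessity).** Suppose the rows are i.i.d. with $\mathbb E\,aa^T=I$, and (1) fails. Then there are $\alpha,c>0$ and Gaussian signals such that $I_A\le I_G-cN$ along a subsequence, on the AWGN channel with unit noise.

*Proof.* Split the offending matrices into positive and negative parts. Along a subsequence there is then $0\preceq Q\preceq I$ with $\mathbb E|a^TQa/N-q|\ge\delta>0$, where $q=\operatorname{tr}Q/N$. Take $X\sim\mathcal N(0,Q/N)$.

The function $\psi(r)=r-\log(1+r)$ is convex and satisfies $\psi(r)\ge\psi(|r|)$. Subadditivity and Jensen's inequality give
$$I_A\le\frac M2\,\mathbb E\log(1+a^TQa/N)\le\frac M2\big[\log(1+q)-\psi(\delta/2)\big].$$

For the Gaussian matrix $G$, the matrix $V=GQG^T/N$ has mean $qI$, and $\mathbb E\|V-qI\|_F^2\le M(M+1)/N$. The second derivative of $\log(1+x)$ is at least $-1$ on $x\ge0$, so
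$$I_G=\frac12\mathbb E\log\det(I+V)\ge\frac M2\log(1+q)-\frac{M(M+1)}{4N}.$$
Any $\alpha<\psi(\delta/2)$ works. ∎

**Corollary 4.4.** Under Theorem 4.1 or 4.2, add a Gaussian side channel on the signal, with strength $\gamma$ per coordinate. The normalized minimum mean square errors of the ensemble and of its twin differ by $o(1)$ in $L^1_{\rm loc}(d\gamma)$.

*Proof.* Include the side channel in $T$. The two normalized informations, counting that of the side channel, are concave and uniformly Lipschitz in $\gamma$. They differ by $o(1)$, so their derivatives differ by $o(1)$ in $L^1_{\rm loc}$. These derivatives are half the errors. ∎

## V. Potential threshold and connection with Shannon's capacity

An SS message $s$ has $L$ independent sections, each uniform on the standard basis of $\mathbb R^B$. The rate is $R=L\log B/M$, and we put $\beta=\log B/R$. The codeword is $Fs$, where all second moments are $K=I$ and:

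- $F=A/\sqrt L$ in the column ensemble;
- $F=AD/\sqrt L$ in the row ensemble, with $D$ a known diagonal matrix of independent uniform signs.

In both cases the twin is the underlying ensemble of [1].

Let $i(\sigma)=I(s_1;\sqrt\sigma s_1+\xi)$. Let $j(E)=I(z;y|\omega)$, where $\omega\sim\mathcal N(0,1-E)$ and $z\sim\mathcal N(\omega,E)$. Define
$$\Phi(\gamma_0)=\inf_{\sigma\ge0}\ \sup_{E\in[0,1]}\Big[i(\gamma_0+\sigma)+\beta j(E)-\frac{\sigma E}2\Big]. \tag{6}$$
At an interior maximum $\sigma=2\beta j'(E)$. For $\gamma_0=0$, substituting this relation in the bracket gives the potential $F_{\rm u}(E)$ of [1], up to a factor $\log B$ and an additive constant.

**Theorem 5.1.** Let $W$ be regular, or have a finite output and be continuous outside a Lebesgue-null set. In both ensembles, for all $B\ge2$, $R>0$ and $\gamma_0\ge0$,
$$\frac1L\,I\big(s;\,y,\sqrt{\gamma_0}\,s+\xi\,\big|\,F\big)\to\Phi(\gamma_0).$$

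*Proof. Reduction.* In the row ensemble, $X=Ds/\sqrt L$ satisfies (2) by Lemma 3.1(c), so the symbols converge to $\mathcal N(0,1)$. In the column ensemble a uniformly chosen symbol does so by Lindeberg's theorem, whose condition holds on average by Lemma 3.1(b).

Lemma 3.2 applies both to the information and to $j$, so we may take $W$ smooth. By Theorems 4.1 and 4.2 we may take $F$ Gaussian. The Gaussian formula is known for scalar priors [8]. We give a proof for sections.

*The channel term.* Put $\tau=1/E$ and $m=\operatorname{mmse}(z|y,\omega)$. The I-MMSE relation gives $2j'=\tau-\tau^2m$. Since $dm/d\tau\le-m^2$, the function $j$ is concave. The van Trees inequality gives $0\le 2j'\le\sigma_0^{-2}$.

Set $g(\sigma,E)=\beta j(E)-\sigma E/2$ and $g^*(\sigma)=\max_Eg(\sigma,E)$. The infimum in (6) may be restricted to $[0,\sigma_{\max}]$, where $\sigma_{\max}=\beta\sigma_0^{-2}$.

*Interpolation.* Keep each row with probability $t$, and give the side channel strength $\gamma=\gamma_0+(1-t)\sigma$. Let $J(t,\sigma)$ be the information per section. Let $v$ be the posterior variance per section, and put $E=\mathbb Ev$. Then $\partial_\sigma J=(1-t)E/2$.

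We first show that $v$ concentrates. Realize the side channel as $\gamma s+\mathsf B_\gamma$, with $\mathsf B$ a Brownian motion. Let $\mathcal Z_\gamma$ be the normalizing constant of the posterior. By Itô's formula, $\log\mathcal Z_\gamma$ has drift $L(1-v)/2$, and its martingale part has variance $O(L)$.

By symmetry, the conditional mean of $\log\mathcal Z_\gamma$ given $s$ is constant. Its conditional variance is $O(L)$, by bounded differences in the rows and the Gaussian Poincaré inequality. Hence $\int_\gamma^{\gamma+\delta}v$ concentrates. For $\gamma'\in[\gamma,\gamma+\delta]$, the martingale property of the posterior mean gives
$$\mathbb E|v_{\gamma'}-v_\gamma|\le2(\mathbb Ev_\gamma-\mathbb Ev_{\gamma+\delta})^{1/2}.$$
The right side has integral $O(\sqrt\delta)$ on bounded intervals. So $\mathbb E|v-E|\to0$ in $L^1_{\rm loc}(d\gamma)$.

Deleting one row changes $\int E\,d\gamma$ by $O(1/L)$. For a new Gaussian row, $Z\sim\mathcal N(0,1)$ is independent of $v$. By Lemma 3.4, that row contributes $\mathbb Ej(v)+o(1)$ at good $\gamma$. Therefore
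$$\partial_tJ-g(\sigma,E)\to0\quad\text{in }L^1([0,1]\times[0,\sigma_{\max}]). \tag{7}$$

*Solving the equation.* Put $\Psi(t,\sigma)=J(t,\sigma)+(1-t)g^*(\sigma)$. For $\sigma'=2\beta j'(E)$ we have $g^*(\sigma')=g(\sigma',E)$. Concavity of $J$ in $\sigma$ then gives $\Psi(t,\sigma')\le J(t,\sigma)+(1-t)g(\sigma,E)$. Hence
$$0\le g^*(\sigma)-g(\sigma,E)\le\frac{\Psi(t,\sigma)-\min\Psi(t,\cdot)}{1-t}. \tag{8}$$

Let $\Psi_\lambda(t)=-\lambda^{-1}\log\int_0^{\sigma_{\max}}e^{-\lambda\Psi}d\sigma$, and write $\langle\cdot\rangle$ for the corresponding Gibbs average. As $\Psi$ is Lipschitz in $\sigma$, the Gibbs density is $O(\lambda)$. Also, both $\Psi_\lambda-\min\Psi$ and $\langle\Psi\rangle-\min\Psi$ are $O(\log\lambda/\lambda)$. Now
$$\Psi_\lambda'(t)=\langle\partial_tJ-g\rangle-\langle g^*-g\rangle.$$
By (7), the integral of the first term vanishes as $L\to\infty$. The second term is bounded, and by (8) its integral vanishes as $\lambda\to\infty$, uniformly in $L$.

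Thus $\min\Psi(1,\cdot)-\min\Psi(0,\cdot)\to0$. The first minimum is the information we seek, and the second is $\Phi(\gamma_0)$. ∎

By concavity, the minimum mean square error per section tends to $2\Phi'(\gamma_0)$ wherever this derivative exists. As $\gamma_0\downarrow0$, this value tends to the error at the global minimizer of the potential, whenever that minimizer is unique. We obtain the following.

**Corollary 5.2.** For every QC dictionary as above, and with vanishing side information, the Bayes-optimal error is given by the global minimum of the potential of [1]. In particular, the potential threshold is the Bayes-optimal threshold at every section size.

The large alphabet limit is taken as in [1]. We have $i(x\log B)/\log B\to\min(x/2,1)$, so $\Phi(0)/\log B\to\min(1,j(1)/R)$. Here $j(1)$ is Shannon's capacity when the input map induces the optimal input law. We now give examples of QC ensembles.

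***Dual BCH sequences.*** Take a uniform codeword of a binary linear code with dual distance at least five, written with symbols $\pm1$. Its entries are four-wise independent, so $\operatorname{Var}(a^TQa)\le2\|Q\|_F^2$ and $\delta_n\le\sqrt{2/n}$. Duals of double-error-correcting BCH codes achieve this with about $2\log_2n$ random bits per vector. They may serve as rows, or as columns, that is, as dictionary words or CDMA spreading sequences.

***Masked Hadamard operators.*** Stack $HD_1,\dots,HD_m$, where $H$ is the $\pm1$ Walsh–Hadamard matrix and the diagonal masks come from a Kerdock set [23]. Draw rows independently and uniformly from the stack.

The $m$ bases are mutually unbiased, so the matrices $aa^T/n-I/n$ from different bases are orthogonal. Bessel's inequality gives $\delta_n\le m^{-1/2}$. Any $m\to\infty$ suffices, and encoding costs $m$ fast transforms.

***Block Hadamard operators.*** In the spirit of [5], let each row concatenate $m$ independent, randomly signed rows of a Hadamard matrix of size $n/m$. Then $\operatorname{Var}(a^TQa)\le n^2/m+2n$, so again any $m\to\infty$ suffices. Encoding costs $O(N\log N+mM)$ operations.

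***Rank-one measurements.*** Let $a=u\otimes u'$ with independent uniform $u,u'\in\{\pm1\}^k$. Conditioning on one factor gives $\delta_n\le2/\sqrt k$. Theorem 4.1(a) thus gives Gaussian equivalence for matrix sensing with a number of measurements proportional to $k^2$, under any prior with $\mathbb E|X|^4\le C$.

## VI. Open challenges

It would be valuable to show that state evolution tracks the message-passing decoder under (1) and (2) alone. Threshold saturation would then give efficient optimal decoding on the whole class. Our compactness argument also gives no rate of convergence. Finally, the rows of a single Hadamard matrix are not QC, as one sees by projecting onto half of them. The theorems above therefore do not cover a single transform followed by a nonlinear channel, for which the formula for Haar matrices is the natural candidate.
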